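\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\indep}{\perp\!\!\!\perp}
\newcommand{\FD}{F_{D\langle 1,2\rangle}}

\title{Using Rounded and Noisy Stated Choices\\ to Identify Actual Demand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Must a survey reveal each respondent's type in order to remove endogeneity from actual choices? This paper shows that it need not. If stated answers have pseudo-dimension at most $d$, then $d+1$ randomised questions per person carry as much identifying information as infinitely many. The answers may be rounded by an unknown rule, down to a simple yes or no, and then misreported through an unknown, nonclassical, injective error process. Provided that distinct types answer some questions differently, the average structural function and counterfactual demand are point identified. The number $d+1$ is sharp. In the usual log-odds model with $d$ random coefficients and rounding, the exact number is $d$ for odd $d$ and $d+1$ for even $d$. An estimator attains a polynomial rate with the number of questions held fixed.
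\end{abstract}

\noindent\textbf{Keywords:} Stated preference; rounding; measurement error; unobserved heterogeneity.\\
\noindent\textbf{JEL codes:} C14, C25, C83, D84.

\section{Introduction}

Surveys often ask people how likely they would be to migrate, retire or take a job in a hypothetical scenario. \citet{meango2023} proposed using these answers as controls for the unobserved heterogeneity that makes actual choice attributes endogenous. His Proposition 1 assumes that the exact answers to $d$ scenarios are a continuous, one-to-one function of a $d$-dimensional type. Matching on answers is then matching on types, and causal effects are identified however biased the answers are as forecasts. His Proposition 2 allows for measurement error with $d+1$ scenarios, provided that the error is classical on a known scale and that scenarios are repeated. \citet{mhmo2025} extend the approach to unmatched data. Their point identification result also requires a sub-vector of answers that is one-to-one in the type.

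Survey answers seldom meet this requirement. Respondents round their probabilities \citep{manski2010}, and many surveys record only a yes or a no. Finitely many such answers cannot be one-to-one in a continuous type. For binary proxies, \citet{williams2019} obtains bounds when the number of proxies is fixed, and point identification as it tends to infinity.

This paper obtains point identification with a fixed number of questions. The idea is that the analyst needs the joint \emph{distribution} of types and actual choices, and can learn it without learning anyone's type. When scenarios are randomised, the data reveal how every small set of questions is answered in the population. If respondents differ in a limited number of ways, some answer patterns never occur. These missing patterns determine how the population would answer a questionnaire of any length. The relevant measure of heterogeneity turns out to be the pseudo-dimension of the answers, which is the Vapnik--Chervonenkis dimension for yes/no answers. Rounding by a common rule cannot increase it.

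Section \ref{sec:id} proves that $d+1$ questions suffice, with no invertibility, continuity or knowledge of the rounding rule. It shows that this number is sharp, and finds the exact number for the log-odds model.

Section \ref{sec:error} shows that reporting error costs no further question. The error process may be nonclassical and may vary with the scenario in an unknown way. It must be injective, and a counterexample shows that this condition cannot be dropped.

Section \ref{sec:est} gives an estimator with a polynomial rate of convergence that tolerates a small share of arbitrary errors. Section \ref{sec:disc} relates the results to earlier work, and Section \ref{sec:concl} concludes. The appendices contain the remaining proofs.

\section{Identification in the Absence of Reporting Error}\label{sec:id}

\subsection{Econometric Framework}

The model of actual choice is that of \citet{meango2023}. An agent has an unobserved type $\eta$, with values $n$ in a Borel subset $\mathcal H$ of a Polish space. The dimension of $\mathcal H$ is unrestricted. Facing attributes $x\in\R^p$, the agent would choose
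\[
D(x)=I\{S^r(x,\eta)\ge \nu^r\},
\]
where $\nu^r$ is a shock. The analyst observes $W=(D,X,G)$, where $X$ denotes the actual attributes, $D=D(X)$, and $G\in\{1,2\}$ is a group label. Write $m^r(x,n)=\E[D(x)\mid\eta=n]$ for actual demand. Write $m(x,n)$ for stated demand, the probability that type $n$ attaches to choosing option 1 in scenario $x$. No relation between $m$ and $m^r$ is imposed. All functions and kernels are jointly Borel.

\begin{assumption}\label{a:exo}
$\nu^r\indep X\mid\eta$, and $F_X\otimes F_\eta\ll F_{X,\eta}$.
\end{assumption}

The first part makes $\eta$ the only source of endogeneity. The second is the usual overlap condition. The parameters of interest are the average structural function, counterfactual demand and the mean squared bias:
\begin{align*}
\mu^r(x)&=\int m^r(x,n)\,dF_\eta(n),\\
\FD&=\int \E(D\mid X=x,\eta=n,G=1)\,dF_{X,\eta\mid G=2}(x,n),\\
MSB(x)&=\E\bigl[(m^r(X,\eta)-m(X,\eta))^2\mid X=x\bigr].
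\end{align*}
Statements about $\FD$ presume that it is well defined, that is, $F_{X,\eta\mid G=2}\ll F_{X,\eta\mid G=1}$. Identification of a function of $x$ means identification $F_X$-almost everywhere.

Scenarios belong to a Borel set $\C\subset\R^p$. In scenario $x$, type $n$ gives the answer $r(x,n)\in[0,1]$, where the function $r$ is unknown. Answers are \emph{exact} if $r=m$. They are \emph{rounded} if
\begin{equation}\label{eq:round}
r(x,n)=R_x(m(x,n))\quad\text{with $R_x$ nondecreasing.}
\end{equation}
This covers exact answers, answers rounded to the nearest tenth, and yes/no answers. Each agent faces $T$ scenarios in total. The analyst observes the law of $W$, the scenarios $X_1,\dots,X_T$ and the answers $P_t=r(X_t,\eta)$.

\begin{assumption}[Design]\label{a:design}
$(X_1,\dots,X_T)\indep(\eta,W)$, and $\lambda^T\ll F_{X_1,\dots,X_T}$ for a known probability measure $\lambda$ on $\C$.
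\end{assumption}

The leading case is that of independent draws from $\lambda$, which may be discrete or continuous.

\begin{assumption}[Separation]\label{a:sep}
If $n\ne n'$, then $\lambda\{x: r(x,n)\ne r(x,n')\}>0$.
\end{assumption}

Assumption \ref{a:sep} says that an infinitely long questionnaire would tell types apart. Some such condition is unavoidable, since a survey cannot control for a confounder that affects no answer. No finite questionnaire is required to reveal the type.

\subsection{Main Identification Result}

The scalar case conveys the idea. Normalise $\eta$ to be uniform on $[0,1]$, and suppose that the answer is yes when $\eta>\tau(x)$, with $\tau$ unknown. The share of yes answers at $x$ reveals $\tau(x)$, and
\[
\Pr(W\in B,\,P_1=1\mid X_1=x)=\Pr(W\in B,\,\eta>\tau(x)).
\]
If $\tau(X_1)$ has support $[0,1]$, the law of $(W,\eta)$ is identified, although each respondent supplies one bit. The example works because answers are nested: for any two scenarios, one of the four answer patterns cannot occur.

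This property extends to higher dimensions. For thresholds $c\in\R^k$ and a pattern $b\in\{0,1\}^k$, define the orthant
\[
O(c,b)=\{z\in\R^k: I\{z_t>c_t\}=b_t\text{ for all }t\}.
\]
Scenarios $x_1,\dots,x_k$ are \emph{shattered} if, for some $c$, each of the $2^k$ orthants contains the answer vector $(r(x_t,n))_{t\le k}$ of some type. The \emph{pseudo-dimension} of the answers is the largest number of scenarios that can be shattered \citep{pollard1990}. Throughout, $d\ge1$ is an integer.

\begin{assumption}[Order $d$]\label{a:order}
For $\lambda^{d+1}$-almost every $(x_0,\dots,x_d)$, at least one of the following holds:
(a) these scenarios are not shattered;
(b) one of the answers $r(x_t,\eta)$ is almost surely a Borel function of the other $d$.
\end{assumption}

Alternative (b) holds if almost every set of $d$ answers is one-to-one in the type, as in \citet{meango2023}. Alternative (a) holds if the pseudo-dimension is at most $d$. Under \eqref{eq:round}, scenarios shattered by $r$ are shattered by $m$, so (a) survives rounding.

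Rounding may also differ across people. Suppose that $m$ has pseudo-dimension $d_0$ and that the type includes one of $K$ rounding rules. By the lemma of \citet{sauer1972}, the users of each rule occupy at most $\sum_{j\le d_0}\binom kj\le 2^{d_0}(3/2)^k$ of the $2^k$ orthants. The answers therefore have pseudo-dimension at most $2.5(d_0+\log_2K)$.

The argument has two steps. The first passes from short questionnaires to long ones. For a measure $\sigma$ on $\R^M$, let $\sigma_S$ be its marginal on the coordinates in $S$. Say that a finite positive measure $\pi$ has \emph{order $d$} if each $S$ of size $d+1$ satisfies one of two conditions: (a) for every $c$, some orthant $O(c,b)$ is $\pi_S$-null; or (b) one coordinate in $S$ is $\pi_S$-almost everywhere a Borel function of the others.

\begin{lemma}\label{l:ext}
Let $M\ge d+1$.
\begin{enumerate}
\item[(i)] If $\pi$ has order $d$, and a finite signed measure $\sigma\ll\pi$ satisfies $\sigma_S=0$ whenever $|S|=d$, then $\sigma=0$.
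\item[(ii)] Let $Z,Z'$ be random vectors in $\R^M$. If the law of $Z$ has order $d$, and $(W,Z_S)$ and $(W',Z'_S)$ have the same law whenever $|S|=d+1$, then $(W,Z)$ and $(W',Z')$ have the same law.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that all marginals on $k-1\ge d$ coordinates vanish. Take $U$ of size $k$ and $S\subset U$ of size $d+1$. In case (b), $\sigma_U$ is the image of a marginal on $k-1$ coordinates under a Borel map, so it vanishes. In case (a), fix $c\in\R^U$. If two patterns differ in one coordinate, the union of their orthants does not restrict that coordinate and has mass zero. Hence
\begin{equation}\label{eq:alt}
\sigma_U(O(c,b))=(-1)^{\sum_t b_t}\,\sigma_U(O(c,0))\quad\text{for all }b.
\end{equation}
One of these orthants is $\pi_U$-null, so all have mass zero. The distribution function of $\sigma_U$ thus vanishes, and $\sigma_U=0$. Induction on $k$ gives the claim.

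(ii) Let $\pi$ be the sum of the laws of $Z$ and $Z'$. Its marginals on $d+1$ coordinates are twice those of $Z$, so it has order $d$. For each Borel set $B$, apply (i) to $\Pr(W\in B,Z\in\cdot)-\Pr(W'\in B,Z'\in\cdot)$.
\end{proof}

For binary coordinates, part (i) is the fact behind the linear algebra proofs of Sauer's lemma \citep{frankl1983,smolensky1997}. \citet{hanneke2026} give a version for finite alphabets. The useful feature of part (ii) is that it places no restriction on $Z'$.

The second step passes from long questionnaires to the parameters. To serve in Section \ref{sec:error} as well, it is stated for a general law $\Phi(x,n)$ of the report of type $n$ in scenario $x$. In this section, $\Phi(x,n)$ is the point mass at $r(x,n)$. Let
\[
\Lambda(n)=\lambda(dx)\,\Phi(x,n)(dy)
\]
be the joint law of a random scenario and the report of type $n$. The MSB depends on the scale of $m$ and on its value at the actual attributes, so it needs one more condition:
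\begin{equation}\label{eq:scale}
F_{X,\eta}\ll\lambda\otimes F_\eta,\quad\text{and}\quad m(x,n)=\mathcal M(\Phi(x,n))\text{ for a known Borel map }\mathcal M.
\end{equation}
With exact answers, $\mathcal M$ is the mean.

\begin{lemma}\label{l:long}
Suppose Assumption \ref{a:exo} holds.
\begin{enumerate}
\item[(i)] If $\Theta$ is a Borel function of $\eta$ and $W\indep\eta\mid\Theta$, the law of $(W,\Theta)$ determines $\mu^r$ and $\FD$.
\item[(ii)] Let the pairs $(\xi_t,Y_t)$, $t\ge1$, be i.i.d.\ with law $\Lambda(\eta)$ given $(\eta,W)$, and let $\Lambda$ be one-to-one. Then $\eta$ is almost surely a function of the sequence of pairs. The laws of $(W,(\xi_t,Y_t)_{t\le M})$, $M\ge1$, determine $\mu^r$ and $\FD$, and also $MSB$ under \eqref{eq:scale}.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $g(X,\Theta)=\E(D\mid X,\Theta)$. Almost surely, $g(X,\Theta)=\E(D\mid X,\eta)=m^r(X,\eta)$. By overlap, this equality holds $F_X\otimes F_\eta$-almost everywhere, so $\mu^r(x)=\E[g(x,\Theta)]$. Likewise $\FD=\E[g_1(X,\Theta)\mid G=2]$, where $g_1$ is the same regression in group 1.

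(ii) The empirical law of the pairs converges weakly to $\Lambda(\eta)$ almost surely, so the law of $(W,\Lambda(\eta))$ is determined. By the Lusin--Souslin theorem, a one-to-one Borel map between standard Borel spaces has a Borel image and a Borel inverse. Hence $\eta$ is a function of $\Lambda(\eta)$, and (i) applies with $\Theta=\Lambda(\eta)$.

For the MSB, consider the conditional moments of the report under $\Lambda(n)$, given that the scenario lies in a dyadic cube containing $x$. By martingale convergence, they tend to the moments of $\Phi(x,n)$ for $\lambda$-almost every $x$ as the cube shrinks. Under \eqref{eq:scale}, $m(X,\eta)$ is therefore almost surely a known function of $(X,\Lambda(\eta))$. So is $m^r(X,\eta)$, by (i).
\end{proof}

Combining the two steps gives the main result.

\begin{proposition}\label{p:main}
Suppose Assumptions \ref{a:exo}--\ref{a:order} hold and $T\ge d+1$. For every $M$, the joint law of $W$, of $M$ independent draws from $\lambda$, and of the answers to them is identified. Consequently $\mu^r$ and $\FD$ are identified, and so is $MSB$ under \eqref{eq:scale}. These conclusions hold even if competing populations are required to satisfy only the hypotheses other than Assumption \ref{a:order}.
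\end{proposition}

\begin{proof}
By Assumption \ref{a:design}, two observationally equivalent populations have the same law of $(W,r(x_0,\eta),\dots,r(x_d,\eta))$ for $\lambda^{d+1}$-almost every tuple. For $\lambda^M$-almost every $M$-tuple, this equality and Assumption \ref{a:order} hold for all sub-tuples of length $d+1$. Lemma \ref{l:ext}(ii) gives the first claim. Assumption \ref{a:sep} makes $\Lambda$ one-to-one, and Lemma \ref{l:long}(ii) gives the rest.
\end{proof}

The proof uses Assumption \ref{a:order} only through the order of the law of $d+1$ answers. That law is observed, so the data themselves can show that the questionnaire is long enough. If answers are rounded with $|r-m|\le\delta$, the proof identifies the MSB with $r$ in place of $m$, under the first half of \eqref{eq:scale}. By the triangle inequality, this locates $\sqrt{MSB(x)}$ to within $\delta$.

\subsection{The Exact Number of Questions}\label{sec:exact}

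Two models from the literature deserve separate attention.
\begin{itemize}
\item The \emph{log-odds model} has $m(x,n)=\Gamma(v(x)+\psi(x)'n)$ with $n\in\R^d$. The regressors $\psi$ are known, while $v$ and the increasing link $\Gamma$ are not. It contains the specification of \citet{blass2010}.
\item The \emph{invertible model} imposes Assumption 2(2) of \citet{meango2023}: $n\mapsto(m(x_t,n))_{t\le d}$ is one-to-one for any $d$ linearly independent scenarios. In addition, $m$ is continuous in $x$, and $\C$ is convex, excludes the origin and contains $d$ linearly independent points.
\end{itemize}

In the invertible model, separation has a simple sufficient condition. Let $\lambda$ have full support and $R_x=R$. Call $c$ a cut point if $R(q)<R(q')$ whenever $q<c<q'$. Suppose that $m(\cdot,n)$ crosses $c$ at $x$, in the sense that it takes values on both sides of $c$ arbitrarily near $x$. Any type $n'$ with almost everywhere the same answers then has $m(x,n')=c=m(x,n)$, by continuity. Assumption \ref{a:sep} therefore holds if every type crosses cut points at $d$ linearly independent scenarios. These scenarios may depend on the type and need not be known.

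\begin{proposition}\label{p:sharp}
Maintain Assumptions \ref{a:exo}--\ref{a:sep} and \eqref{eq:round}.
\begin{enumerate}
\item[(i)] In both models, the answers have pseudo-dimension at most $d$, so Proposition \ref{p:main} applies. If $d$ is odd, $T=d$ questions already identify the same objects within each model.
\item[(ii)] If a family of stated demand functions shatters $k$ scenarios, there are a design and a rounding rule for which $T=k-1$ questions do not identify $\mu^r$, even when the family and the rule are known.
\item[(iii)] For every $d$, there is a design for which $T=d$ questions do not identify $\mu^r$ under Assumption \ref{a:order}. If $d$ is even, this occurs within the log-odds model.
\end{enumerate}
\end{proposition}

The proof is in Appendix \ref{app:sharp}. By (iii), the number $d+1$ in Proposition \ref{p:main} is sharp. By (ii) and Proposition \ref{p:main}, a fixed number of questions works for all designs and all rounding rules \emph{if and only if} stated demand has finite pseudo-dimension. The log-odds model shatters any $d$ scenarios with linearly independent regressors. The smallest number of questions that always suffices in that model is thus $d$ for odd $d$, and $d+1$ for even $d$.

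\section{Identification in the Presence of Reporting Error}\label{sec:error}

The analyst now observes reports $P_t^*\in[0,1]$ in place of the answers $P_t$.

\begin{assumption}[Reporting error]\label{a:error}
Given $(\eta,W,X_1,\dots,X_T)$, the reports are independent, and $P_t^*$ has law $Q_{X_t}(\cdot\mid P_t)$. The kernel $Q$ is unknown. For each $x$, it is injective on a Borel set $A_x\supset r(x,\mathcal H)$: the only finite signed measure $\tau$ on $A_x$ with $\int Q_x(\cdot\mid z)\,\tau(dz)=0$ is $\tau=0$.
\end{assumption}

One example is the model $L(P^*_t)=L(P_t)+\epsilon_t$ of \citet{meango2023}, where the characteristic function of $\epsilon_t$ has no zeros. Here the one-to-one link $L$ may be unknown, and $\epsilon_t$ need not be centred or integrable. Another example is a rounded answer that is misclassified through any invertible matrix, which may differ across scenarios. Injectivity concerns one scalar answer at a time. A single report may say very little about the type.

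When $\lambda$ has no atoms, independent draws never repeat a scenario. Nearby scenarios take the place of repetitions, and no continuity is needed for this. The next lemma, which replaces deconvolution, is a symmetric form of the spectral arguments of \citet{hu2008}, \citet{bjr2016} and \citet{vandermeulen2019}.

\begin{lemma}\label{l:spec}
Let $(f_a)$ be bounded random variables with $f_0=1$ that span a dense subspace of the $L^2$ space of their probability space. Let $(g_j)_{j\ge1}$ be bounded random variables on the same space. Let $(f'_a)$ and $(g_j')$ satisfy the same conditions on a second space. If $\E f_af_b=\E f_a'f_b'$ and $\E g_jf_af_b=\E g_j'f_a'f_b'$ for all $a,b,j$, then $(g_j)$ and $(g_j')$ have the same law.
\end{lemma}

\begin{proof}
The map $f_a\mapsto f_a'$ extends to a unitary operator $\mathcal U$ with $\mathcal U1=1$. By the second equality and density, $\mathcal U(g_jf)=g_j'\,\mathcal Uf$ for all $f\in L^2$. Iterating gives $\mathcal U(g_{j_1}\cdots g_{j_k})=g'_{j_1}\cdots g'_{j_k}$. Taking inner products with 1 shows that all mixed moments agree. The variables are bounded, so their laws agree.
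\end{proof}

\begin{proposition}\label{p:error}
Suppose Assumptions \ref{a:exo}--\ref{a:error} hold and $T\ge d+1$. Then $\mu^r$ and $\FD$ are identified from the law of $(W,X_1,\dots,X_T,P_1^*,\dots,P_T^*)$. If also $T\ge3$ and \eqref{eq:scale} holds, $MSB$ is identified.
\end{proposition}

\begin{proof}
Now $\Phi(x,n)=Q_x(\cdot\mid r(x,n))$, and $\Lambda$ is one-to-one by Assumptions \ref{a:sep} and \ref{a:error}. For $j\ge0$, put
\[
q_{x,j}(z)=\int y^j\,Q_x(dy\mid z),\qquad Z_x=r(x,\eta),\qquad u_j(x)=q_{x,j}(Z_x).
\]
Moments determine signed measures on $[0,1]$. By injectivity, a finite signed measure on $A_x$ that integrates every $q_{x,j}$ to zero therefore vanishes. In particular, the $q_{x,j}$ span a dense subspace of $L^2(F_{Z_x})$.

Consider two observationally equivalent populations, and mark the second with primes. For almost every tuple of scenarios, all Borel $B$ and all $j_1,\dots,j_T$, they agree on
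\begin{equation}\label{eq:mom}
\E\Bigl[I\{W\in B\}\prod_{t=1}^Tu_{j_t}(x_t)\Bigr].
\end{equation}
Steps 1--3 treat $T\ge3$. Step 4 treats the one remaining case, $d=1$ and $T=2$.

\emph{Step 1: the law of $\Phi(x,\eta)$.} Let $\bar u_j(x)$ be the $\lambda$-average of $u_j$ over a dyadic cube containing $x$. Integrating \eqref{eq:mom} over three copies of the cube shows that $\E[\bar u_j(x)\bar u_k(x)\bar u_l(x)]$ is the same in both populations. As the cube shrinks, martingale convergence and Fubini's theorem give $\bar u_j(x)\to u_j(x)$ almost surely, for almost every $x$. By bounded convergence, the populations agree on $\E[u_j(x)u_k(x)u_l(x)]$ for almost every $x$ and all $j,k,l$. Apply Lemma \ref{l:spec} on $L^2(F_{Z_x})$, with both families equal to $(q_{x,j})_j$. The sequences $(u_j(x))_j$ and $(u_j'(x))_j$ have the same law. Hence so do the random measures $\Phi(x,\eta)$ and $\Phi'(x,\eta')$.

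\emph{Step 2: removing the errors.} The map $z\mapsto Q_x(\cdot\mid z)$ is one-to-one on $A_x$, so it has a Borel image and a Borel inverse $\zeta_x$. By Step 1, $\Phi'(x,\eta')$ lies in this image almost surely. Put $\tilde Z_x=\zeta_x(\Phi'(x,\eta'))$. Then $\tilde Z_x$ has the law of $Z_x$, and $\Phi'(x,\eta')=Q_x(\cdot\mid\tilde Z_x)$ almost surely. Both populations are now described with the same kernel. For almost every $(x_0,\dots,x_d)$, \eqref{eq:mom} gives
\[
\E\Bigl[I\{W\in B\}\prod_{t=0}^df_t(Z_{x_t})\Bigr]
=\E\Bigl[I\{W'\in B\}\prod_{t=0}^df_t(\tilde Z_{x_t})\Bigr]
\]
whenever each $f_t$ is a finite linear combination of the $q_{x_t,j}$. The equality extends to all bounded Borel $f_t$. Indeed, approximate one factor at a time in $L^2$ of the common marginal law, keeping the other, bounded, factors fixed.

\emph{Step 3: lengthening the questionnaire.} By Step 2 and Lemma \ref{l:ext}(ii), the vectors $(W,(Z_{x_t})_{t\le M})$ and $(W',(\tilde Z_{x_t})_{t\le M})$ have the same law for every $M$ and almost every $M$-tuple. Applying the kernels $Q_{x_t}$ shows that the populations agree on the law of $W$ and any number of reports. Lemma \ref{l:long}(ii) concludes.

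\emph{Step 4: $d=1$ and $T=2$.} Here the actual data $W$ serve as the third measurement. For Borel $A\subset\C$, let $f_{A,j}=\int_Au_j(x)\,\lambda(dx)$, a bounded function of $\eta$. Note that $f_{\C,0}=1$.

These functions span a dense subspace of $L^2(F_\eta)$. To see this, let $f$ be orthogonal to all of them. For almost every $x$ we have $\E[f(\eta)u_j(x)]=0$ for all $j$, so the signed measure $\E[f(\eta)I\{Z_x\in\cdot\}]$ vanishes. By Lemma \ref{l:ext}(i), the same holds for almost every finite tuple of answers. Thus $f(\eta)$ has conditional mean zero given any number of random scenarios and their error-free answers. The infinite sequence determines $\eta$ by Lemma \ref{l:long}(ii), so martingale convergence gives $f=0$.

Let $\Theta$ be the conditional law of $W$ given $\eta$. By \eqref{eq:mom}, the populations agree on $\E[f_{A,j}f_{A',k}]$ and on $\E[\Theta(B)f_{A,j}f_{A',k}]$. Apply Lemma \ref{l:spec} to the variables $\Theta(B)$, with $B$ in a countable generating algebra. The law of $\Theta$, and hence that of $(W,\Theta)$, is the same in both populations. Since $W\indep\eta\mid\Theta$, Lemma \ref{l:long}(i) concludes.
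\end{proof}

No relevance condition links $W$ to the type. The number $d+1$ remains sharp, because error-free reports satisfy Assumption \ref{a:error}.

It is natural to ask whether injectivity can be dropped too. It typically fails when a continuous error is added \emph{before} the answer is rounded. The answer is negative.

\begin{proposition}\label{p:neg}
Let the type be scalar, let $\lambda$ be uniform on $[-1/2,1/2]$, and let $P_t^*=I\{X_t+\eta+\epsilon_t>0\}$, where the $\epsilon_t+1$ are independent standard exponential variables, independent of everything else. Even if this specification is known and Assumption \ref{a:exo} holds, no finite $T$ identifies $\mu^r$ for all distributions of types on $[-1/4,1/4]$.
\end{proposition}

The proof is in Appendix \ref{app:sharp}. In this example, rounding alone is covered by Proposition \ref{p:main}, and the error alone by Proposition \ref{p:error}. The next section bounds the damage when such errors change few answers.

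\section{Estimation}\label{sec:est}

The grouped fixed effects estimator of \citet{blm2022}, used by \citet{meango2023}, classifies each respondent and so relies on a large $T$. This section keeps $T=d+1$. It estimates the distribution of answers to a long questionnaire that nobody takes, and then matches on those answers. Fix a target value $x$.

\begin{assumption}\label{a:est}
The answers lie in a known set $\A$ of $J$ values and have pseudo-dimension at most $d$. For some $\kappa,\beta>0$, $\Pr(X=x\mid\eta)\ge\kappa$ and
\[
|m^r(x,n)-m^r(x,n')|\le\beta\,\rho(n,n'),\qquad \rho(n,n'):=\lambda\{\xi:r(\xi,n)\ne r(\xi,n')\}.
\]
\end{assumption}

The last condition is a quantitative form of separation: types who rarely disagree in the survey have similar actual demand. Neither the answers nor the propensity score need be smooth. Reports in $\A$ may differ from the answers in any way, including ways that depend on the type, on $W$ and on other errors. Let $\alpha$ be an upper bound on the expected share of respondents with at least one wrong report.

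\paragraph{First step: fitting the long questionnaire.} Draw a pool of $M\ge2d+1$ scenarios independently from $\lambda$. Give each of $N$ randomly sampled respondents an independent, uniformly chosen set $S$ of $d+1$ positions in the pool. Put $\bar W=(I\{X=x\},D)$, and let $\hat p$ be the empirical law of $S$, $\bar W$ and the reports. A law $\pi$ for $\bar W$ and all $M$ answers implies a law $p_\pi$ for these observables. Choose $\hat\pi$ to minimise $\|\hat p-p_\pi\|$ over all laws on $\{0,1\}^2\times\A^M$, where $\|\cdot\|$ is the sum of absolute masses. This is a linear programme in $4J^M$ probabilities.

\paragraph{Second step: matching.} Set $\hat\mu=\theta(\hat\pi)$, where, with $0/0=0$,
\[
\theta(\pi)=\sum_{z\in\A^M}\pi(z)\,\pi(D=1\mid X=x,\,z).
\]

The induction in Lemma \ref{l:ext} might seem to amplify sampling error exponentially in $M$. In fact the amplification is polynomial.

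\begin{lemma}\label{l:stab}
Let $\pi,\pi'$ be laws on $\mathcal W\times\A^M$, with $\mathcal W$ finite and $M\ge2d+1$. Suppose that the answer vectors in the support of $\pi$ shatter no $d+1$ coordinates. Let $\sigma=\pi-\pi'$, and let $\sigma_S$ denote its marginal on $\mathcal W\times\A^S$. Then
\begin{equation}\label{eq:stab}
\|\sigma\|\le\sum_{|U|=2d+1}\|\sigma_U\|\le C M^{2d+1}\binom M{d+1}^{-1}\sum_{|S|=d+1}\|\sigma_S\|,
\end{equation}
where $C$ depends only on $d$ and $J$.
\end{lemma}

\begin{proposition}\label{p:est}
Suppose Assumptions \ref{a:exo} and \ref{a:est} hold. Take $M$ to be the larger of $2d+1$ and the integer part of $\min\{N^{1/(5d+5)},\alpha^{-1/(2d+2)}\}$. Then
\[
\E|\hat\mu-\mu^r(x)|\le C\bigl(N^{-1/(5d+5)}+\alpha^{1/(2d+2)}\bigr),
\]
where $C$ depends only on $(d,J,\kappa,\beta)$. Conversely, if $\kappa\le1/4$ and $J\ge2$, there is a $\lambda$ for which every estimator has worst-case error at least of order $N^{-2/d}$, even when $\alpha=0$.
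\end{proposition}

Both results are proved in Appendix \ref{app:est}. The best uniform rate is therefore polynomial, with an exponent of order $1/d$. The constant in that exponent is not determined here.

\section{Discussion}\label{sec:disc}

The closest results are Propositions 1 and 2 of \citet{meango2023} and Proposition 1 of \citet{mhmo2025}. The framework, the parameters and the use of stated choices as controls are theirs. Propositions \ref{p:main} and \ref{p:error} dispense with exact answers, invertibility, classical errors and a known link, and use no more than the $d+1$ questions of Méango's survey. The price is Assumption \ref{a:design}. Those papers allow a questionnaire common to all respondents, but with rounding such a questionnaire divides the population into finitely many cells. One further difference concerns the MSB when $d=1$. Proposition \ref{p:error} uses three questions for it, whereas Méango uses two under classical errors.

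The scalar example in Section \ref{sec:id} is familiar. Random bids trace out the distribution of willingness to pay in \citet{lewbel2011}, and nested choices identify the single-crossing random utility model of \citet{apesteguia2017}. With a linear index and large support, one binary choice identifies the law of random coefficients \citep{gautier2013}. Proposition \ref{p:main} needs no ordering of types and no index. It is consistent with the bounds of \citet{williams2019} for a fixed list of proxies: here the pool of questions may be large, while each person answers only a few.

Methods based on noisy proxies \citep{huschennach2008,miao2018,deaner2022} typically use two blocks of measurements, each rich enough for the entire latent variable. Lemma \ref{l:ext}(i) shows that $d$ randomised questions form one such block, so that route would use $2d$ questions. Proposition \ref{p:error} needs only $d+1$, because it removes the error one answer at a time before it reconstructs the distribution of types.

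\section{Conclusion}\label{sec:concl}

A stated preference survey can remove endogeneity without revealing any respondent's type. What matters is the variety of answer patterns in the population. When the pseudo-dimension is at most $d$ and types are separated, $d+1$ randomised questions identify the average structural function, with or without rounding and injective reporting errors, and fewer may fail. For survey design, this suggests spreading many scenarios across respondents while keeping each questionnaire short. The optimal rate of estimation, and an estimator that is cheap to compute for large pools, remain open.

\section*{Appendix}
\appendix

\section{Proofs on the Number of Questions}\label{app:sharp}

\subsection{Proof of Proposition \ref{p:sharp}(i)}

Both models have the following property. For any $x_0,\dots,x_d$, there is a sign vector $s\in\{-1,1\}^{d+1}$, common to all populations in the model, such that no two types satisfy
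\begin{equation}\label{eq:sign}
s_t\,[m(x_t,n)-m(x_t,n')]>0\quad\text{for all }t.
\end{equation}

\emph{Log-odds model.} This is the argument of \citet{dudley1978}. Choose $a\ne0$ with $\sum_ta_t\psi(x_t)=0$, and let $s_t$ be the sign of $a_t$, with $s_t=1$ if $a_t=0$. Then \eqref{eq:sign} would give $\sum_ta_t\psi(x_t)'(n-n')>0$, a contradiction.

\emph{Invertible model.} If the $x_t$ are linearly independent, take any nonconstant $s$. Otherwise choose $a\ne0$ with $\sum_ta_tx_t=0$ and define $s$ as above. Since $\C$ is convex and excludes the origin, $a$ has entries of both signs, and $s$ is again nonconstant.

Suppose \eqref{eq:sign} holds, and put $g=m(\cdot,n)-m(\cdot,n')$. By invertibility, the zeros of $g$ span a subspace $\mathcal L$ of dimension at most $d-1$. Write $\bar y$ for the image of $y$ in $\R^p/\mathcal L$. If $g(y)>0>g(y')$, the open segment from $y$ to $y'$ contains a zero of $g$, so $\bar y$ is a negative multiple of $\bar y'$. Some $y\in\C$ lies outside $\mathcal L$, and it has $g(y)\neq0$ and $\bar y\ne0$. Compare $y$ with the $x_t$ at which $g$ has the opposite sign, and these with the remaining $x_t$. It follows that every $s_t\bar x_t$ is a positive multiple of the nonzero vector $g(y)\bar y$. The $x_t$ thus span at most $d$ dimensions and are linearly dependent. But then $0=\sum_t|a_t|s_t\bar x_t\ne0$, a contradiction.

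\emph{Consequences.} Let $b^+$ be the pattern with $b_t^+=I\{s_t=1\}$, and let $b^-$ be its complement. Since $R_x$ is nondecreasing, types with answers in $O(c,b^+)$ and in $O(c,b^-)$ would satisfy \eqref{eq:sign}. Every population therefore leaves one of these two orthants empty, and the pseudo-dimension is at most $d$.

Now let $d$ be odd, and take two populations that are observationally equivalent with $T=d$. For almost every $(x_0,\dots,x_d)$, their answer vectors $Z,Z'$ are such that
\[
\sigma=\Pr(W\in B,Z\in\cdot)-\Pr(W'\in B,Z'\in\cdot)
\]
has zero marginals on any $d$ coordinates, for every $B$. So \eqref{eq:alt} holds. Because $d+1$ is even, $b^+$ and $b^-$ have the same parity, and their orthants have the same $\sigma$-mass $\gamma$. The first population leaves one of them empty, so $\gamma\le0$. So does the second, so $\gamma\ge0$. Hence all orthants have mass zero for every $c$, and $\sigma=0$. The populations are thus equivalent with $d+1$ questions, and Proposition \ref{p:main} applies. \qed

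\subsection{Proofs of Proposition \ref{p:sharp}(ii)--(iii) and Proposition \ref{p:neg}}

All the counterexamples use one construction. Let $\pi_0,\pi_1$ be laws of types with disjoint finite supports that generate the same law of $T$ reports. Fix a type $n^*$ with $a:=\pi_0(n^*)>0$. Let $X$ take two values, one of which is $x$. For $j=0,1$, define population $j$ as an equal mixture of two components:
\begin{itemize}
\item $\eta\sim\pi_j$, $D=0$, and $X=x$ with probability $1/4$, independently of $\eta$;
\item $\eta=n^*$, $D=1$, and $X=x$ with probability $3/4$.
\end{itemize}
In each population, let $\mathcal H$ be the support of $\eta$. Represent the law of $(D,X,\eta)$ by taking $S^r(\cdot,n)=\E(D\mid X=\cdot,\eta=n)$ and $\nu^r$ uniform on $[0,1]$, independent of $(X,\eta)$. Assumption \ref{a:exo} then holds, and the populations are observationally equivalent. In population 1, $\mu^r(x)=1/2$. In population 0, type $n^*$ has mass $(1+a)/2$ and $m^r(x,n^*)=3/(3+a)$, so
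\[
\mu^r(x)=\frac{3(1+a)}{2(3+a)}>\frac12 .
\]

\emph{Proposition \ref{p:sharp}(ii).} Let $\lambda$ be uniform on the $k$ shattered scenarios, and round to yes or no at the shattering thresholds. Select one type for each pattern, so that Assumption \ref{a:sep} holds. Let $\pi_0$ and $\pi_1$ be uniform on the patterns with an even and an odd number of ones, and let $n^*$ have the zero pattern. Under both laws, any $k-1$ coordinates are independent fair bits. The construction applies with $T=k-1$.

\emph{Proposition \ref{p:sharp}(iii).} Use the same patterns with $k=d+1$. Population 0 contains no odd pattern, and population 1 contains no nonzero even pattern. Both have pseudo-dimension at most $d$.

For even $d$, they fit in the log-odds model. Let $\psi(x)=x$, let $x_1,\dots,x_d$ be the unit vectors, and let $x_0$ be their sum. The answer is yes when the index is positive. Set $v(x_t)=0$ for $t\ge1$. If $v(x_0)=-1$, every pattern is attained by some $n\in\R^d$ except the odd pattern $(1,0,\dots,0)$. This accommodates population 0. If $v(x_0)=1$, every pattern is attained except the nonzero even pattern $(0,1,\dots,1)$. This accommodates population 1.

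\emph{Proposition \ref{p:neg}.} Type $n$ reports yes in scenario $\xi$ with probability $e^{\xi-1}e^n$. The probability of any sequence of $T$ reports is therefore a polynomial of degree at most $T$ in $e^n$. Choose distinct $n_0,\dots,n_{T+1}$ in $[-1/4,1/4]$ with the $e^{n_j}$ equally spaced. Give $n_j$ the weight $2^{-T}\binom{T+1}{j}$, and let $\pi_0$ and $\pi_1$ collect the even and the odd $j$. A finite difference of order $T+1$ annihilates polynomials of degree at most $T$, so the construction applies. \qed

\section{Proofs on Estimation}\label{app:est}

A \emph{line in direction $t$} is a subset of $\A^M$ obtained by fixing all coordinates except the $t$-th. Let $V\subset\A^M$ shatter no $d+1$ coordinates, and let $\omega$ be a positive measure on $V$. Summing over lines $\ell$ in all directions, we have
\begin{equation}\label{eq:lines}
\sum_\ell\Bigl(\omega(\ell)-\max_{z\in\ell}\omega(z)\Bigr)\le d\,\omega(V).
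\end{equation}
This is a weighted form of the one-inclusion bound \citep{hlw1994,haussler1995}. The following counting proof is that of \citet{pabbaraju2026}.

By Lemma \ref{l:ext}(i) and duality, functions of $d$ coordinates span $\R^V$. Choose a basis of such functions. Let $N_t$ be the number of lines in direction $t$ that meet $V$. Basis functions that do not use coordinate $t$ are constant on these lines, so there are at most $N_t$ of them. At least $|V|-N_t$ therefore use coordinate $t$, and $\sum_t(|V|-N_t)\le d|V|$. This is \eqref{eq:lines} for unit weights. Apply it to the sets $\{z:\omega(z)>y\}$ and integrate over $y>0$ to obtain the general case.

\subsection{Proof of Lemma \ref{l:stab}}

Let $V$ be the set of $z\in\A^M$ such that $z_S$ has positive probability under $\pi$ for every $S$ of size $d+1$. It contains the answer vectors in the support of $\pi$ and shatters no $d+1$ coordinates. Outside $\mathcal W\times V$, $\sigma$ is nonpositive. Let $b$ be its total absolute mass there. Since $\sigma$ has total mass zero, $b\le\|\sigma\|/2$.

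Write $\sigma_{-t}$ for the marginal that omits answer $t$. Then
\[
\sum_{t=1}^M\bigl(\|\sigma\|-\|\sigma_{-t}\|\bigr)=\sum_w\sum_\ell\Bigl(\sum_{z\in\ell}|\sigma(w,z)|-\Bigl|\sum_{z\in\ell}\sigma(w,z)\Bigr|\Bigr).
\]
A line that misses $V$ contributes zero. On any other line, let $z^*$ maximise $|\sigma(w,z)|$ over $\ell\cap V$. The line contributes at most $2\sum_{z\in\ell,\,z\ne z^*}|\sigma(w,z)|$. By \eqref{eq:lines}, the terms with $z\in V$ add up to at most $2d(\|\sigma\|-b)$.

A point $z\notin V$ has a set $S$ of $d+1$ coordinates on which its values have probability zero under $\pi$. A line through $z$ can meet $V$ only if its direction belongs to $S$. The terms with $z\notin V$ thus add up to at most $2(d+1)b$. The total is at most $2d\|\sigma\|+2b\le(2d+1)\|\sigma\|$, that is,
\[
(M-2d-1)\|\sigma\|\le\sum_{t=1}^M\|\sigma_{-t}\|.
\]
Each set of $2d+1$ coordinates omits exactly $M-2d-1$ indices. The first inequality in \eqref{eq:stab} follows by induction on $M$, starting from the trivial case $M=2d+1$.

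For the second, take first $M=2d+1$, and put $\Delta=\sum_{|S|=d+1}\|\sigma_S\|$. A union bound gives $b\le\Delta$. The corresponding sum for the restriction of $\sigma$ to $\mathcal W\times V$ is at most $\Delta+\binom{2d+1}{d+1}b$. By Lemma \ref{l:ext}(i), the linear map from signed measures on $V$ to their marginals on $d+1$ coordinates is one-to-one. There are finitely many possible sets $V\subset\A^{2d+1}$, so the norms of the inverses are bounded in terms of $d$ and $J$. Applying this for each $w$ gives $\|\sigma\|\le C'\Delta$. For general $M$, apply this bound to each $\sigma_U$ with $|U|=2d+1$, and sum over $U$. \qed

\subsection{Proof of Proposition \ref{p:est}}

Given the pool, let $\pi$ be the true law of $\bar W$ and the $M$ error-free answers.

\emph{Bias.} Let $\mathcal F$ be generated by the pool and these answers. Put $e=\Pr(X=x\mid\eta)$ and $h=m^r(x,\eta)$. By Assumption \ref{a:exo},
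\[
\theta(\pi)-\mu^r(x)=\E\Bigl[\frac{\operatorname{Cov}(e,h\mid\mathcal F)}{\E(e\mid\mathcal F)}\Bigm|\text{pool}\Bigr].
\]
Let $\tilde\eta$ be a conditionally independent copy of $\eta$ given $\mathcal F$. The covariance equals $\frac12\E[(e-\tilde e)(h-\tilde h)\mid\mathcal F]$, so
\[
\E|\theta(\pi)-\mu^r(x)|\le\frac{\beta}{2\kappa}\,\E\rho(\eta,\tilde\eta).
\]
Now $\E\rho(\eta,\tilde\eta)$ is the probability that the two types disagree on one further scenario drawn from $\lambda$. Given all $M+1$ scenarios, let $\omega$ be the law of the answer vector. The probability of disagreement is
\[
\sum_\ell\omega(\ell)\Bigl(1-\sum_{z\in\ell}\frac{\omega(z)^2}{\omega(\ell)^2}\Bigr)\le2\sum_\ell\Bigl(\omega(\ell)-\max_{z\in\ell}\omega(z)\Bigr),
\]
where the sums run over lines of positive mass in direction $M+1$. The scenarios are exchangeable, so \eqref{eq:lines} gives $\E\rho(\eta,\tilde\eta)\le2d/(M+1)$.

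\emph{Sampling and reporting error.} The observables take $4J^{d+1}\binom M{d+1}$ values. By the Cauchy--Schwarz inequality, the error-free empirical law is within $C(M^{d+1}/N)^{1/2}$ of $p_\pi$ in expectation. Wrong reports move it by at most $2\alpha$ in expectation. The definition of $\hat\pi$ gives $\|p_{\hat\pi}-p_\pi\|\le2\|\hat p-p_\pi\|$, and the left side is the average of $\|\hat\pi_S-\pi_S\|$ over $|S|=d+1$. By Lemma \ref{l:stab},
\[
\E\|\hat\pi-\pi\|\le CM^{2d+1}\bigl(M^{(d+1)/2}N^{-1/2}+\alpha\bigr).
\]

\emph{Matching.} For an answer vector $z$, put $p_j=\pi(z,X=x,D=j)$ and $q=p_1/(p_0+p_1)$, and use hats for the same quantities under $\hat\pi$. Since $p_0+p_1\ge\kappa\pi(z)$,
\[
\kappa\,\pi(z)\,|q-\hat q|\le\bigl|(1-\hat q)(p_1-\hat p_1)-\hat q(p_0-\hat p_0)\bigr|\le|p_1-\hat p_1|+|p_0-\hat p_0|.
\]
Summing over $z$ gives $|\theta(\hat\pi)-\theta(\pi)|\le(1+1/\kappa)\|\hat\pi-\pi\|$. Altogether,
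\[
\E|\hat\mu-\mu^r(x)|\le C\bigl(M^{-1}+M^{(5d+3)/2}N^{-1/2}+M^{2d+1}\alpha\bigr),
\]
and the stated choice of $M$ yields the upper bound.

\emph{Lower bound.} The argument uses random signs, in the manner of \citet{robins1997}. Let $\eta$ be uniform on $\{1,\dots,k\}^d$. Let a scenario $(j,y)$ be uniform on $\{1,\dots,d\}\times[0,1]$, with answer $I\{y\le n_j/k\}$. Two scenarios with the same $j$ have nested answers, so the pseudo-dimension is at most $d$. Distinct types have $\rho\ge1/(dk)$. Attach independent fair signs $\varepsilon_n$ to the types, let $D=0$ when $X\ne x$, and set
\[
\Pr(X=x\mid\eta=n)=\frac{2+\varepsilon_n}{4},\qquad m^r(x,n)=\frac12+\frac{\delta\varepsilon_n}{2+\varepsilon_n}.
\]
For large $k$, Assumption \ref{a:est} holds both for $\delta=0$ and for $\delta=3\beta/(4dk)$. In the first case, $\mu^r(x)=1/2$. In the second, $\mu^r(x)$ has mean $1/2-\delta/3$ over the signs, and is below $1/2-\delta/6$ with probability tending to one.

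After averaging over $\varepsilon_n$, the law of $(X,D)$ given $\eta=n$ does not depend on $\delta$. Even if types were observed, the two cases would thus generate the same law of the data on the event that no two respondents share a type. With $k=\lceil(10N^2)^{1/d}\rceil$, this event has probability at least $0.9$. Any estimator therefore errs by at least $\delta/12$ with probability bounded away from zero in one of the two cases, and $\delta$ is of order $N^{-2/d}$. \qed

\end{document}
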